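\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger Potentials in Polylogarithmically Many Steps]
{Schr\"odinger Potentials in\\ Polylogarithmically Many Sinkhorn Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
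We study the computation of entropic optimal transport with quadratic cost, a log-concave marginal and small regularization~$\eps$. Sinkhorn's algorithm needs order $1/\eps$ iterations in this setting. We show that a number of steps polynomial in $\log(1/\eps)$ and the dimension suffices if linearized Sinkhorn steps are cycled through the temperatures $\eps,2\eps,4\eps,\dots$. We also show that the undamped Newton method with geometric annealing converges in polylogarithmically many steps. This gives a bound for unregularized semi-discrete transport that is polylogarithmic in the number of atoms and independent of their spacing. The results follow from stability estimates for the Schr\"odinger potentials and their linearization, which require no regularity of the second marginal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments. Entropic optimal transport with quadratic cost and temperature $\eps>0$ is the problem
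\begin{equation}\label{eq:EOT}
\inf_{\pi\in\Pi(\mu,\nu)}\int \tfrac12|x-y|^2\,\pi(dx,dy)+\eps H(\pi|\mu\otimes\nu),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings and $H$ is relative entropy. Its solution $\pi_\eps$ has density $e^{(x\cdot y-\varphi_\eps(x)-\psi_\eps(y))/\eps}$ with respect to $\mu\otimes\nu$. The \emph{Schr\"odinger potential} $\psi_\eps$ is the fixed point, unique up to a constant, of the map
\begin{equation}\label{eq:Sink}
\cS_\eps\psi(y)=\eps\log\int e^{\frac{x\cdot y-\varphi(x)}{\eps}}\mu(dx),
\qquad
\varphi(x)=\eps\log\int e^{\frac{x\cdot y-\psi(y)}{\eps}}\nu(dy).
\end{equation}
Sinkhorn's algorithm iterates this map.

Since~\cite{Cut}, the problem~\eqref{eq:EOT} has mostly served as a proxy for the one with $\eps=0$, so the central question is how the work grows as $\eps$ becomes small. Nutz and Wiesel~\cite{NW} proved convergence in total variation for every $\eps>0$ and all subgaussian marginals, deducing it from a stability theorem for the potentials. Bounds polynomial in $1/\eps$ followed in~\cite{GN}, and \cite{CDV,CCGT} obtained linear convergence with factor $1-c\eps$ under log-concavity assumptions. The algorithm itself can do no better: it needs order $1/\eps$ iterations already for a uniform measure and two atoms (Remark~\ref{rk:slow}). Two remedies are in common use. One lowers the temperature gradually~\cite{KY,Sch}, and the other switches to Newton's method~\cite{BCLW}. To our knowledge, all guarantees for them are at best polynomial in $1/\eps$ or in the number of atoms.

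Our main result removes the polynomial dependence when $\mu$ is log-concave. Call an evaluation of $\cS_t$ or of a directional derivative of $\cS_t$, at any temperature~$t$, a \emph{Sinkhorn step}. Both amount to integrating against the kernel $e^{x\cdot y/t}$ in each variable. Suppose, for instance, that $\mu$ is standard Gaussian, $\nu$ is uniform on $N\ge2$ arbitrary points of the unit ball, and $\eps<1$. Theorem~\ref{th:sink} then computes $\pi_\eps$ up to an error $\eps$ in total variation with
\[
O\big(d^{3/2}\log^9(Nd/\eps)\big)
\]
Sinkhorn steps. If $\mu$ is uniform on a convex body, $\nu$ may be any compactly supported measure, and the count is polynomial in $d$ and $\log(1/\eps)$. The algorithm is a multigrid method in which high temperatures take the place of coarse grids.

A second result concerns Newton's method without damping or line search. For $N$ equally weighted atoms, Theorem~\ref{th:newton} shows that it follows the curve $t\mapsto\psi_t$ at a cost of $O(\sqrt d\log^2N)$ steps per halving of the temperature. The constant is universal and the bound holds at all temperatures. It therefore also applies to the computation of the unregularized Kantorovich potential (Corollary~\ref{co:OT}).

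As in~\cite{NW}, convergence is derived from stability. Linearizing~\eqref{eq:Sink} leads to an operator $L=I-K$, where $K$ is a Markov kernel. It resembles a discretized elliptic operator with mesh size $\sqrt\eps$, whose coefficients are given by the Hessian of the Brenier potential. Multigrid and Newton methods for such problems are normally analyzed by elliptic regularity, but here the coefficients obey no bounds and the transport map may be discontinuous. We use two substitutes. First, log-concavity provides a nonnegative local quadratic form whose integral is exactly $\|Lg\|^2_{L^2}$. This plays the role of an $H^2$ estimate. Second, a sequence of obstacle problems turns the resulting $L^2$ bounds into uniform bounds at the price of one logarithm, without any reference to geometry.

The closest earlier work on stability in the temperature is~\cite{Sch,Del}. For discrete marginals, \cite{Sch} bounds the change of the potentials by the temperature times a factor that is at least linear in the number of atoms. For semi-discrete problems, \cite{Del} differentiates $\psi_\eps$ in $\eps$ and uses the Pr\'ekopa--Leindler inequality, with constants depending on the number and spacing of the atoms. The damped Newton method of~\cite{KMT} converges globally for $\eps=0$, at a rate that depends on the configuration of the atoms. For general finite problems, the second-order methods of~\cite{ALOW,CMTV} take order $1/\eps$ steps or a number of steps polynomial in the size. The flow algorithm of~\cite{CKL} solves such problems in time almost linear in the size of the cost matrix; it does not bound Newton or Sinkhorn steps. For $\eps=0$ and certain log-concave sources, $L^2$ estimates for the dependence of potentials and maps on the target were recently sharpened in~\cite{OAI,LM,Ruan}; see~\cite{HZ} for a Bochner-type approach.

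Several of our tools have known origins. Lemma~\ref{le:fiber} is a variant of the dimensional Brascamp--Lieb inequality~\cite{BL,BGG}, proved by H\"ormander's $L^2$ method as in~\cite{CFM}. The obstacle problem in Lemma~\ref{le:bal} is the divisible sandpile~\cite{LP}, and the idea of using it in place of a Calder\'on--Zygmund decomposition is taken from~\cite{OSS}. Lemma~\ref{le:local} is the affine invariant Newton argument of~\cite{DH}. Lemma~\ref{le:V} follows the multigrid pattern of smoothing and approximation properties~\cite{Hac,BPX}; compare also~\cite{PS}.

The scope of the results should be stated clearly. The proofs use both the quadratic cost and the log-concavity of $\mu$. We count exact integrations, as is customary for Sinkhorn's algorithm on continuous spaces, and do not analyze quadrature errors. The powers of the logarithm have not been optimized.

Section~\ref{se:stab} states the stability theorem. Sections~\ref{se:newton} and~\ref{se:sink} apply it to the two algorithms, and Section~\ref{se:proof} proves it in six steps. Appendix~\ref{se:back} lists the facts quoted from the literature, and Appendix~\ref{se:omit} contains two routine proofs.

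\section{Stability}\label{se:stab}

Throughout, $\eps>0$ is fixed and $\mu$ has density $e^{-U}$ for a lower semicontinuous convex function $U:\R^d\to(-\infty,\infty]$. The supports of $\mu$ and $\nu$ are denoted by $\X$ and $\Y$, and $\Y$ is compact with at least two points. We work in either of the following settings, each of which comes with a number $\ell\ge2$.
\begin{enumerate}
\item[(A)] $\Y$ is finite, and $\ell:=2+\log\big(1/\min_{y\in\Y}\nu\{y\}\big)$.
\item[(B)] $\X$ is compact and $U$ is bounded on $\X$, and
\[
\ell:=3+\osc_\X U+d\log\big(1+\diam(\X)\diam(\Y)/\eps\big).
\]
\end{enumerate}
Here $\osc=\sup-\inf$. We also set
\[
S:=\diam(\Y)\Big(\int|x|^2\,d\mu\Big)^{1/2},\qquad \lambda:=\ell+\log(1+S/\eps).
\]
The letter $C$ stands for universal constants that may change from line to line.

Let $\B$ be the space of bounded Borel functions on $\Y$ and $\B_0$ its subspace of functions with $\nu$-mean zero. Potentials are elements of $\B/\R$, normed by $\osc$. Given $t\ge\eps$ and $\psi\in\B$, define $\varphi$ by~\eqref{eq:Sink} at temperature $t$ and put
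\[
a(x,y)=e^{(x\cdot y-\varphi(x)-\psi(y))/t},\qquad m(y)=\int a(x,y)\,\mu(dx)=e^{(\cS_t\psi-\psi)(y)/t}.
\]
The measure $\pi_{t,\psi}$ with density $a$ relative to $\mu\otimes\nu$ has marginals $\mu$ and $m\nu$, and the potential $\psi_t$ is characterized by $m=1$. With $(X,Y)\sim\pi_{t,\psi}$, let
\[
Kg(y)=E\big[E[g(Y)|X]\,\big|\,Y=y\big],\qquad L=I-K,\qquad Ag=t^{-1}m\,Lg.
\]
The operator $K$ is the derivative of $\cS_t$ at $\psi$, and $A$ is self-adjoint on $L^2(\nu)$. We write $a_t^*$ and $A_t^*$ for $a$ and $A$ when $\psi=\psi_t$. The following elementary facts are proved in Appendix~\ref{se:omit}.

\begin{lemma}\label{le:basic}
Let $t\ge\eps$, $\psi\in\B$ and $\omega=\osc(\psi-\psi_t)/t$.
\begin{enumerate}[label=(\roman*)]
\item We have $e^{-\omega}a_t^*\le a\le e^\omega a_t^*$. As operators on $L^2(\nu)$, $e^{-\omega}A_t^*\le A\le e^{\omega}A_t^*$ and $tA_t^*\le I$. If $\omega\le1$, then $a\le e^\ell m$ on $\X\times\Y$.
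\item $\Var_{m\nu}(g)\le C(1+S/t)^2\,t\langle g,Ag\rangle_\nu$ for all $g\in L^2(\nu)$.
\item $\osc\psi_t\le CS\ell$.
\item The map $(t,\psi)\mapsto m\in\B$ is smooth, and its derivative in $\psi$ is $Dm=-A$. The operator $A:\B/\R\to\B_0$ is an isomorphism, and $t\mapsto\psi_t$ is smooth.
\end{enumerate}
\end{lemma}

Let $G_t$ be the inverse of $A_t^*$ on the space $L_0^2(\nu)$ of centered functions. It describes the response of the potential to a change of the marginal: to first order, $m=1+f$ is solved by $\psi_t-G_tf$. For a nonnegative operator $G$ on $L^2_0(\nu)$ we write $\|f\|_G=\langle f,Gf\rangle_\nu^{1/2}$.

\begin{theorem}\label{th:stab}
There is a universal constant $C_0\ge1$ such that the following hold for all $t,t'\ge\eps$.
\begin{enumerate}[label=(\roman*)]
\item The potentials satisfy
\[
\osc(\psi_t-\psi_{t'})\le C_0\sqrt d\,\ell\,|t-t'|.
\]
\item At every $\psi$ with $\osc(\psi-\psi_t)\le t$,
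\[
\osc\big(A^{-1}D^2m[u,v]\big)\le \frac{C_0\ell}{t}\,\osc(u)\osc(v),\qquad u,v\in\B.
\]
\item For all $f\in L_0^2(\nu)$,
\[
\big|\,\|f\|_{G_t}-\|f\|_{G_{t'}}\big|\le C_0\sqrt d\,\lambda\,\big|\sqrt t-\sqrt{t'}\big|\,\|f\|_{L^2(\nu)}.
\]
\end{enumerate}
\end{theorem}

We take $C_0$ large enough to serve as the constant in Lemma~\ref{le:basic}\,(iii) as well.

\begin{remark}
Estimating the two factors in~(ii) separately loses a power of $t$, since $D^2m$ can be of size $t^{-2}$ while $A^{-1}$ is typically of size one. Part~(ii) gives Newton's method a basin of radius about $t$, and by~(i) this is also how far the potential moves when $t$ is halved, up to factors of $\sqrt d$ and $\ell$. Part~(iii) shows that the linearized problem at temperature $2t$ approximates the one at temperature $t$ on slowly converging modes.
\end{remark}

\section{Convergence of Newton's Method}\label{se:newton}

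The Newton step for the equation $m=1$ at temperature $t$ is
\begin{equation}\label{eq:newton}
\psi\mapsto\psi+\theta,\qquad A\theta=m-1.
\end{equation}
It is also the Newton step for the convex semi-dual functional $J_t(\psi)=\int\varphi\,d\mu+\int\psi\,d\nu$, whose gradient in $L^2(\nu)$ is $1-m$. Given $0<\eta\le1/(16C_0\ell)$, we use the annealing schedule
\begin{equation}\label{eq:sched}
\begin{gathered}
\eps_k=2^{(n-k/p)^+}\eps,\quad k\ge0,\qquad\mbox{where}\\
n=\min\{j\ge0:\ 2^j\eps\ge C_0S\ell/\eta\},\qquad p=\lceil4C_0\sqrt d\,\ell/\eta\rceil.
\end{gathered}
\end{equation}
Thus the temperature is halved $n$ times, with $p$ steps per halving, and then stays at $\eps$.

\begin{theorem}\label{th:newton}
Let $\eta=1/(16C_0\ell)$ and $\psi^0=0$, and obtain $\psi^k$ from $\psi^{k-1}$ by one Newton step at temperature $\eps_k$. For $\delta\in(0,1)$, we have $\osc(\psi^k-\psi_\eps)\le\delta\eps$ as soon as
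\[
k\ge C\sqrt d\,\ell^2\log(2+\ell^2S/\eps)+\log_2\log(e/\delta).
\]
\end{theorem}

By Lemma~\ref{le:basic}\,(i), the bound $\osc(\psi-\psi_\eps)\le\delta\eps$ implies
\begin{equation}\label{eq:TV}
e^{-\delta}\le \frac{d\pi_{\eps,\psi}}{d\pi_\eps}\le e^\delta,
\qquad\mbox{hence}\qquad \sup_B|\pi_{\eps,\psi}(B)-\pi_\eps(B)|\le\delta.
\end{equation}
The proof of the theorem starts with local convergence.

\begin{lemma}\label{le:local}
Let $t\ge\eps$ and $\osc(\psi-\psi_t)\le t/(C_0\ell)$. Then the step~\eqref{eq:newton} satisfies
\[
\osc(\psi+\theta-\psi_t)\le\frac{2C_0\ell}{t}\osc(\psi-\psi_t)^2.
\]
\end{lemma}

\begin{proof}
Let $u=\psi-\psi_t$. For $r\in[0,1]$, let $A_r$ and $D^2m_r$ be evaluated at $\psi-ru$. Taylor's formula gives $1=m+A_0u+\int_0^1(1-r)D^2m_r[u,u]\,dr$. With $T_r=A_0^{-1}A_r$, this reads
\[
u+\theta=-\int_0^1(1-r)\,T_r\,A_r^{-1}D^2m_r[u,u]\,dr.
\]
We have $T_0=I$ and $\frac{d}{dr}T_r=T_rA_r^{-1}D^2m_r[u,\cdot\,]$. By Theorem~\ref{th:stab}\,(ii) and Gronwall's lemma, the norm of $T_r$ on $\B/\R$ is at most $\exp(C_0\ell\osc(u)/t)\le e$. Applying Theorem~\ref{th:stab}\,(ii) to the integrand and using $e/2\le2$ yields the claim.
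\end{proof}

For later use we allow errors. We call $\psi\mapsto\psi+\tilde\theta$ an \emph{approximate Newton step} if $\osc(\tilde\theta-\theta)\le\frac15\osc\theta$, with $\theta$ as in~\eqref{eq:newton}.

\begin{lemma}\label{le:path}
Let $0<\eta\le1/(16C_0\ell)$ and $\psi^0=0$, and obtain $\psi^k$ from $\psi^{k-1}$ by an approximate Newton step at temperature $\eps_k$. Then
\[
\osc(\psi^k-\psi_{\eps_k})\le2^{-(k-np)^+}\eta\,\eps_k,\qquad
\osc(\psi^k-\psi_{\eps_{k+1}})\le2\eta\,\eps_{k+1},\qquad k\ge0.
\]
\end{lemma}

\begin{proof}
The first bound holds for $k=0$ by Lemma~\ref{le:basic}\,(iii) and the choice of $n$. Suppose it holds for $k$. As $\eps_k\le(1+1/p)\eps_{k+1}$, Theorem~\ref{th:stab}\,(i) gives
\[
\osc(\psi^k-\psi_{\eps_{k+1}})\le\big(\eta(1+1/p)+C_0\sqrt d\,\ell/p\big)\eps_{k+1}\le2\eta\,\eps_{k+1}.
\]
Let $u=\psi^k-\psi_{\eps_{k+1}}$. By Lemma~\ref{le:local}, the exact step satisfies $\osc(u+\theta)\le\frac14\osc u$. Hence $\osc\theta\le\frac54\osc u$, and $\osc(u+\tilde\theta)\le\frac12\osc u$. This gives the first bound for $k+1$; for $k\ge np$ we use that $\eps_{k+1}=\eps_k$.
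\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:newton}]
We have $np\le C\sqrt d\,\ell^2\log(2+\ell^2S/\eps)$. The numbers $x_k=2C_0\ell\osc(\psi^k-\psi_\eps)/\eps$ satisfy $x_{np}\le1/8$ by Lemma~\ref{le:path}, and $x_{k+1}\le x_k^2$ for $k\ge np$ by Lemma~\ref{le:local}. Thus $x_{np+j}\le\delta$ once $2^j\ge\log(1/\delta)$.
\end{proof}

In setting~(A), the number $\ell$ does not depend on $\eps$, so we can pass to zero temperature. A Kantorovich potential is a minimizer of
\[
J_0(\psi)=\int\max_{y\in\Y}\big(x\cdot y-\psi(y)\big)\,\mu(dx)+\int\psi\,d\nu.
\]

\begin{corollary}\label{co:OT}
In setting~(A), there is a Kantorovich potential $\psi_0$ with the following property. For every $\delta>0$, the method of Theorem~\ref{th:newton} with $\eps=\delta/(2C_0\sqrt d\,\ell)$ finds $\psi$ with $\osc(\psi-\psi_0)\le\delta$ in at most
\[
C\sqrt d\,\ell^2\log\big(2+\sqrt d\,\ell^3S/\delta\big)
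\]
Newton steps.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:stab}\,(i), $\psi_t$ has a limit $\psi_0$ in $\B/\R$ as $t\to0$, and $\osc(\psi_\eps-\psi_0)\le\delta/2$. Since $\psi_t$ minimizes $J_t$ and $J_0-t\ell\le J_t\le J_0$, the limit minimizes $J_0$. Finally, $\osc(\psi^{np}-\psi_\eps)\le\eta\eps\le\delta/2$ by Lemma~\ref{le:path}.
\end{proof}

\section{Acceleration of Sinkhorn's Algorithm}\label{se:sink}

We now remove the linear systems from the preceding method. Recall that a Sinkhorn step is an evaluation of $\cS_t\psi$ or of $D\cS_t(\psi)g=Kg$. One step yields $m$, and each further step applies $A$ to a function.

\begin{theorem}\label{th:sink}
Let $\delta\in(0,1)$. The algorithm described below finds $\psi$ with $\osc(\psi-\psi_\eps)\le\delta\eps$, and hence~\eqref{eq:TV}, using at most
\[
C\,d\,\lambda^6\big(\sqrt d\,\lambda^3+\log(1/\delta)\big)
\]
Sinkhorn steps. Apart from these, it performs only pointwise arithmetic on functions on $\Y$.
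\end{theorem}

\begin{remark}\label{rk:slow}
The plain iteration $\psi\mapsto\cS_\eps\psi$ needs order $1/\eps$ steps in our setting. Let $\mu$ be uniform on $[-1,1]$ and $\nu=\frac13\delta_{-1}+\frac23\delta_1$. At $\psi=0$ we have $\frac12\le m\le3$, so the first iteration moves $\psi$ by at most $\eps\log6$ in oscillation. So does every later one, because $\cS_\eps$ is nonexpansive, its derivative being a Markov kernel. On the other hand, $\osc\psi_\eps\to\osc\psi_0=2/3$ as $\eps\to0$.
\end{remark}

We use the schedule~\eqref{eq:sched} with $\eta=c/\lambda$. Then $n\le C\lambda+\log_2(1/c)$, with $C$ independent of $c$. We can therefore fix a universal $c\le1/(16C_0)$ such that $n\eta\le1/100$. Set
\[
\Lambda=C_0\sqrt d\,\lambda,\qquad s=\lceil C_1d\lambda^4\rceil,
\]
where the universal constant $C_1$ is so large that $n\Lambda/\sqrt s\le1/100$. It will be enlarged once more below.

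A \emph{chain} is a sequence $(t_j,\chi_j)_{0\le j\le q}$ of temperatures and potentials with $q\le n$,
\[
\eps_0=t_0\ge\dots\ge t_q\ge\eps,\qquad t_{j-1}\le2t_j,\qquad \osc(\chi_j-\psi_{t_j})\le2\eta\,t_j.
\]
Let $A_j$ be the operator $A$ at $(t_j,\chi_j)$, and let $R_j=I-\frac{t_j}2A_j$. Thus $R_j$ is a damped, linearized Sinkhorn iteration at temperature $t_j$. On $L^2_0(\nu)$, define $B_{-1}=0$ and
\begin{equation}\label{eq:V}
B_j=\frac{t_j}2\sum_{i=0}^{2s-1}R_j^{\,i}+R_j^{\,s}B_{j-1}R_j^{\,s},\qquad0\le j\le q.
\end{equation}
These operators are self-adjoint and preserve $\B_0$. Applying $B_q$ takes $O(s(q+1))=O(d\lambda^5)$ Sinkhorn steps.

\begin{lemma}\label{le:V}
For every chain, $\frac12A_q^{-1}\le B_q\le\frac32A_q^{-1}$.
\end{lemma}

\begin{proof}
Lemma~\ref{le:basic}\,(i) shows that $0\le R_j\le I$ and that the norms $\|\cdot\|_{A_j^{-1}}$ and $\|\cdot\|_{G_{t_j}}$ agree up to a factor $e^\eta$. Summing a geometric series gives
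\begin{equation}\label{eq:geom}
A_j^{-1}=\frac{t_j}2\sum_{i=0}^{2s-1}R_j^{\,i}+R_j^{\,s}A_j^{-1}R_j^{\,s}.
\end{equation}
In particular, $B_0=(I-R_0^{2s})A_0^{-1}$. Since $t_0\ge S$, Lemma~\ref{le:basic} gives $R_0\le(1-1/C)I$ on $L_0^2(\nu)$. After enlarging $C_1$ we have $R_0^{2s}\le I/100$, so that $\|\cdot\|_{B_0}$ and $\|\cdot\|_{A_0^{-1}}$ agree up to a factor $e^{0.01}$.

Let $j\ge1$ and $f\in L_0^2(\nu)$. Put $f'=R_j^{\,s}f$ and
\[
\sigma^2=\frac{t_j}2\sum_{i=0}^{2s-1}\langle f,R_j^{\,i}f\rangle_\nu\ge s\,t_j\|f'\|^2_{L^2(\nu)}.
\]
By Theorem~\ref{th:stab}\,(iii) and $\sqrt{t_{j-1}}-\sqrt{t_j}\le\sqrt{t_j}$,
\[
\|f'\|_{A_{j-1}^{-1}}\le e^{2\eta}\big(\|f'\|_{A_j^{-1}}+\Lambda\sigma/\sqrt s\big),
\]
and the same inequality holds with $A_{j-1}$ and $A_j$ interchanged. For $x,\gamma\ge0$ we have $(\sigma^2+(x+\gamma\sigma)^2)^{1/2}\le e^\gamma(\sigma^2+x^2)^{1/2}$. Hence
\[
\big(\sigma^2+\|f'\|^2_{A_{j-1}^{-1}}\big)^{1/2}\qquad\mbox{and}\qquad
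\big(\sigma^2+\|f'\|^2_{A_j^{-1}}\big)^{1/2}
\]
agree up to a factor $e^{2\eta+\Lambda/\sqrt s}$. The second quantity is $\|f\|_{A_j^{-1}}$ by~\eqref{eq:geom}, whereas $\|f\|_{B_j}^2=\sigma^2+\|f'\|^2_{B_{j-1}}$ by~\eqref{eq:V}. By induction, $\|\cdot\|_{B_q}$ and $\|\cdot\|_{A_q^{-1}}$ agree up to the factor $\exp(0.01+2n\eta+n\Lambda/\sqrt s)\le e^{0.04}$.
\end{proof}

The algorithm starts from $\psi^0=0$ and obtains $\psi^k$ as follows.
\begin{enumerate}[label=(\arabic*)]
\item List the pairs $(\eps_{jp},\psi^{jp})$ with $0\le jp<\min\{k,np\}$, followed by the current pair $(t,\psi)=(\eps_k,\psi^{k-1})$. Let $B$ be the last operator in the recursion~\eqref{eq:V} for this list, and let $m,K,A$ refer to the current pair.
\item Starting from $\theta_0=0$, iterate $\theta_{i+1}=\theta_i+B(m-1-A\theta_i)$ up to $i_*=\lceil C_2\lambda\rceil$, where $C_2$ is a large universal constant.
\item Set $\psi^k=\psi^{k-1}+\tilde\theta$, where $\tilde\theta=K\theta_{i_*}+t(1-1/m)$.
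\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:sink}]
We show by induction that each step is an approximate Newton step. If this is true of the first $k-1$ steps, Lemma~\ref{le:path} shows that the list in~(1) is a chain. Let $\theta\in\B_0$ solve $A\theta=m-1$ and put $g=\theta_{i_*}-\theta$. By Lemma~\ref{le:V}, the operator $I-BA$ has norm at most $1/2$ with respect to $\|\cdot\|_A$. Since $t\|\theta\|_A^2=E[\Var(\theta(Y)|X)]$,
\[
t\|g\|_A^2\le4^{-i_*}\,t\|\theta\|_A^2\le4^{-i_*}\osc(\theta)^2.
\]
The Newton equation can be written as $\theta=K\theta+t(1-1/m)$, so $\tilde\theta-\theta=Kg$. By Lemma~\ref{le:basic}\,(i), the kernel $K(y,\cdot\,)$ has density at most $e^\ell$ relative to $m\nu$. Together with Lemma~\ref{le:basic}\,(ii), this gives
\[
\osc(Kg)^2\le4e^\ell\Var_{m\nu}(g)\le Ce^{2\lambda}\,t\|g\|_A^2\le Ce^{2\lambda}4^{-i_*}\osc(\theta)^2.
\]
The right-hand side is at most $\osc(\theta)^2/25$ if $C_2$ is large. This completes the induction.

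By Lemma~\ref{le:path}, the desired accuracy is reached at $k=np+\lceil\log_2(1/\delta)\rceil$, and $np\le C\sqrt d\,\lambda^3$. Each $k$ requires $O(\lambda)$ applications of $B$, hence $O(d\lambda^6)$ Sinkhorn steps.
\end{proof}

\section{Proof of Theorem~\ref{th:stab}}\label{se:proof}

The argument has six steps.
\begin{itemize}[leftmargin=7em]
\item[Step 1:] The local quadratic form $\Gamma_y$.
\item[Step 2:] A variance inequality for the conditional laws.
\item[Step 3:] From $L^2$ bounds to uniform bounds.
\item[Step 4:] Proof of (i).
\item[Step 5:] Proof of (ii).
\item[Step 6:] Proof of (iii).
\end{itemize}
Fix $t\ge\eps$ and $\psi$ with $\osc(\psi-\psi_t)\le t$. We write $E$ for the expectation under $\pi_{t,\psi}$, and $E_y,\Var_y,\Cov_y$ when conditioning on $Y=y$. In this section, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\bar\nu)$, where $\bar\nu=m\nu$. The operator $K$ is self-adjoint on this space, with $0\le K\le I$.

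\begin{step}
For $g\in\B$, define
\[
w_g(x)=E[g(Y)|X=x],\qquad Q_g(x)=\Var(g(Y)|X=x),\qquad \hat g=g(Y)-w_g(X).
\]
Then $E_y[w_g]=Kg(y)$, $E_y[\hat g]=Lg(y)$ and $E[\hat g^2]=E[Q_g]=\langle g,Lg\rangle$. We abbreviate $\Cov(g(Y),u(Y)|X)$ to $\Cov(g,u|X)$ and introduce the symmetric bilinear form
\[
\Gamma_y(g,u)=E_y[\Cov(g,u|X)]-\Cov_y(w_g,w_u).
\]
As $E_y[\hat g\hat u]=Lg(y)Lu(y)+\Cov_y(w_g,w_u)$, we have
\begin{equation}\label{eq:Gamma}
E_y\big[\hat g\hat u-\Cov(g,u|X)\big]=Lg(y)\,Lu(y)-\Gamma_y(g,u).
\end{equation}
The left-hand side has $\bar\nu$-mean zero. Therefore
\begin{equation}\label{eq:H2}
\int\Gamma_y(g,g)\,\bar\nu(dy)=\|Lg\|^2.
\end{equation}

The conditional density of $X$ given $Y=y$ is $p_y=a(\cdot,y)e^{-U}/m(y)$. Let
\[
h(y)=-E_y[\log p_y],\qquad V(x,y)=-\log p_y(x)-h(y),
\]
so that $E_y[V]=0$. Up to an additive constant, $V(\cdot,y)$ equals $U+(\varphi-x\cdot y)/t$. Differentiation gives
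\[
\nabla w_g(x)=t^{-1}\Cov(g(Y),Y|X=x),\qquad \nabla^2\varphi(x)=t^{-1}\Cov(Y|X=x).
\]
Thus $p_y$ is log-concave, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(\xi\cdot\nabla w_g)^2\le Q_g\;t^{-1}\,\xi\cdot\nabla^2\varphi\,\xi,\qquad\xi\in\R^d.
\end{equation}
Set $b=4\sqrt d$. The concentration inequality~\eqref{eq:FMW} yields
\begin{equation}\label{eq:conc}
E_y[e^{\pm V/b}]\le e^{1/16},\qquad E_y[e^{\pm2V/b}]\le e^{1/4}.
\end{equation}
\end{step}

\begin{step}
Call a function $\Theta\in C^1(\R^2)$ \emph{admissible} if $(|\Theta|+|\nabla\Theta|)(\alpha,\beta)\,e^{-\beta/3}$ is bounded on each set $\{|\alpha|\le M,\ \beta\ge-M\}$. Its partial derivatives are denoted by $\Theta_1,\Theta_2$.

\begin{lemma}\label{le:fiber}
Let $g\in\B$, $y\in\Y$, and let $\Theta$ be admissible. With $\Theta$ and its derivatives evaluated at $(w_g,V)$,
\[
\Var_y(\Theta-\Theta_2)\le E_y\big[\Theta_1^2\,Q_g+d\,\Theta_2^2\big].
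\]
\end{lemma}

\begin{proof}
Suppose that $U$ is smooth on $\R^d$; the general case follows by approximation in Appendix~\ref{se:omit}. All derivatives are taken in $x$. For $\chi\in C_c^\infty(\R^d)$, let $z=\nabla V\cdot\nabla\chi-\Delta\chi$. Integration by parts gives Bochner's identity
\[
E_y[z^2]=E_y\big[|\nabla^2\chi|^2+\nabla\chi\cdot\nabla^2V\,\nabla\chi\big],
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. It also gives
\begin{align*}
E_y[\Theta z]&=E_y\big[\Theta_1\nabla w_g\cdot\nabla\chi+\Theta_2\nabla V\cdot\nabla\chi\big]\\
&=E_y\big[\Theta_1\nabla w_g\cdot\nabla\chi+\Theta_2\Delta\chi+\Theta_2z\big].
\end{align*}
By~\eqref{eq:CS} and $\nabla^2V\ge t^{-1}\nabla^2\varphi$,
\[
2\Theta_1\nabla w_g\cdot\nabla\chi\le\Theta_1^2Q_g+\nabla\chi\cdot\nabla^2V\,\nabla\chi,
\]
while $2\Theta_2\Delta\chi\le d\,\Theta_2^2+|\nabla^2\chi|^2$. Consequently,
\[
2E_y[(\Theta-\Theta_2)z]-E_y[z^2]\le E_y[\Theta_1^2Q_g+d\,\Theta_2^2].
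\]
It remains to note that the functions $z$ are dense among the centered functions in $L^2(p_y)$. Indeed, a function $F\in L^2(p_y)$ orthogonal to all of them is a smooth solution of $\Delta F=\nabla V\cdot\nabla F$, by elliptic regularity. Thus $E_y[\chi^2|\nabla F|^2]\le4E_y[F^2|\nabla\chi|^2]$ for all cutoffs $\chi$, which forces $F$ to be constant.
\end{proof}

The choice $\Theta=\alpha$ shows that $\Gamma_y$ is positive semidefinite. We write
\[
|g|_y=\Gamma_y(g,g)^{1/2}.
\]
Next, let $\Xi$ be admissible and apply the lemma to $\Theta=\alpha+r\,\Xi$ for $r\in\R$. After dropping the nonnegative term $r^2\Var_y(\Xi-\Xi_2)$, we obtain a nonnegative quadratic polynomial in $r$ with constant term $|g|_y^2$. Its discriminant gives
\[
\big|\Cov_y(w_g,\Xi-\Xi_2)-E_y[\Xi_1Q_g]\big|\le|g|_y\,\big(E_y[\Xi_1^2Q_g+d\,\Xi_2^2]\big)^{1/2}.
\]
We use this for $\Xi=\beta$, for $\Xi=e^{\pm\beta/b}$ and for $\Xi=(\alpha-Kg(y))\beta$. With $z_g=w_g(X)-Kg(Y)$, the three resulting inequalities are
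\begin{align}
|E_y[Vw_g]|&\le\sqrt d\,|g|_y,\label{eq:a}\\
|\Cov_y(w_g,e^{\pm V/b})|&\le|g|_y,\label{eq:b}\\
\big|E_y[(V-1)z_g^2-VQ_g]\big|&\le|g|_y\,\big(E_y[V^2Q_g+d\,z_g^2]\big)^{1/2}.\label{eq:c}
\end{align}
For~\eqref{eq:b} we used $1\mp1/b\ge3/4$, $\sqrt d/b=1/4$ and~\eqref{eq:conc}.
\end{step}

\begin{step}
The next lemma converts bounds in terms of $|g|_y$ into uniform bounds.

\begin{lemma}\label{le:bal}
Let $\gamma>0$ and let $\tau:\B\to\B$ be linear. Suppose that for all $y\in\Y$,
\begin{align}
|\tau g(y)|&\le\gamma|g|_y&&\mbox{for all }g\in\B,\label{eq:T1}\\
|\tau g(y)|&\le\gamma\big((1+M)Kg(y)+e^{-M}|g|_y\big)&&\mbox{for all }g\ge0,\ M\ge0.\label{eq:T2}
\end{align}
If $\zeta\in\B$ satisfies $\langle\zeta,Lg\rangle=\int\tau g\,d\bar\nu$ for all $g\in\B$, then $\osc(K\zeta)\le24\gamma\ell$.
\end{lemma}

\begin{proof}
Fix $y_0\in\Y$. Then $K\zeta(y_0)=\langle\zeta,f\rangle$, where $f(y)=E_{y_0}[a(X,y)/m(y)]$ is a probability density relative to $\bar\nu$ with $f\le e^\ell$. Let $k=\lceil\ell/\log2\rceil\le2\ell$, so that $f\le2^k$. It suffices to show $|\langle\zeta,f-1\rangle|\le6\gamma k$.

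For $0\le j\le k$, consider the obstacle problem
\[
g=(f-2^j+Kg)^+.
\]
The right-hand side is increasing in $g$. By Lemma~\ref{le:basic}\,(iv), there is a bounded $\bar g\ge0$ with $L\bar g=f-1$, and $\bar g$ is a supersolution for every $j$. Iterating from zero therefore produces a solution $g^j$ with $0\le g^j\le\bar g$. These solutions decrease in $j$, and $g^k=0$. Set
\[
f^j=f-Lg^j=\min\{2^j,f+Kg^j\},\qquad\Omega_j=\{g^j>0\}.
\]
Then $f^j$ is a probability density with $f^j\le2^j$ and $f^j=2^j$ on $\Omega_j$. It follows that $\bar\nu(\Omega_j)\le2^{-j}$ and $f^0=1$ a.s., whereas $f^k=f$.

For $j<k$, the function $u^j=g^j-g^{j+1}$ is nonnegative and vanishes outside $\Omega_j$. It satisfies
\[
Lu^j=f^{j+1}-f^j,\qquad \int|u^j|_y^2\,\bar\nu(dy)=\|Lu^j\|^2\le3\cdot2^j,
\]
by~\eqref{eq:H2}. Outside $\Omega_j$ we have $Ku^j=f^j-f^{j+1}$. By assumption,
\[
\langle\zeta,f-1\rangle=\sum_{j<k}\int\tau u^j\,d\bar\nu.
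\]
On $\Omega_j$ we use~\eqref{eq:T1} and the Cauchy--Schwarz inequality:
\[
\int_{\Omega_j}|\tau u^j|\,d\bar\nu\le\gamma\,2^{-j/2}(3\cdot2^j)^{1/2}=\sqrt3\,\gamma.
\]
Let $\kappa(y)=\min\{j:y\notin\Omega_j\}$. Then $\Omega_j^c=\{\kappa\le j\}$ and $\bar\nu(\kappa=i)\le2^{1-i}$. On $\Omega_j^c$ we use~\eqref{eq:T2} with $M=j-\kappa(y)$:
\[
|\tau u^j|\le\gamma(1+j-\kappa)(f^j-f^{j+1})+\gamma e^{-(j-\kappa)}|u^j|_y.
\]
The last term has integral at most $3\gamma$ over $\Omega_j^c$, again by Cauchy--Schwarz, because
\[
\int_{\Omega_j^c}e^{-2(j-\kappa)}\,d\bar\nu\le\sum_{i\le j}2^{1-i}e^{-2(j-i)}\le3\cdot2^{-j}.
\]
For the other term, summation by parts at fixed $y$ gives
\[
\sum_{j=\kappa}^{k-1}(1+j-\kappa)(f^j-f^{j+1})=\sum_{j=\kappa}^{k-1}f^j-(k-\kappa)f^k\le\sum_{j<k}f^j,
\]
which has integral $k$. Altogether, $|\langle\zeta,f-1\rangle|\le(\sqrt3+3+1)\gamma k\le6\gamma k$.
\end{proof}
\end{step}

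\begin{step}
Let $\psi=\psi_t$, so that $m=1$, and let dots denote derivatives along $t\mapsto\psi_t$. If $F$ is a function with $\int e^{\pm F/b}\,d\mu\le e$, then Jensen's inequality and $a\le e^\ell$ give
\begin{equation}\label{eq:jensen}
|E_y[F]|\le b(\ell+1),\qquad y\in\Y.
\end{equation}
By~\eqref{eq:FMW}, this applies to $F=U-\int U\,d\mu$. As $h(y)=E_y[U]-E_y[\log a]$ and $0\le E_y[\log a]\le\ell$, we obtain $\osc h\le C\sqrt d\,\ell$.

Put $v=h-\dot\psi$ and $\rho=t\,\frac{d}{dt}\log a_t^*$. Since $-\log a=V+h-U$,
\begin{equation}\label{eq:rho}
\rho=-\log a-\dot\psi(y)-\dot\varphi(x)=V(x,y)+v(y)-(U+\dot\varphi)(x).
\end{equation}
The marginals of $\pi_t$ do not depend on $t$, so $E[\rho|X]=0$ and $E_y[\rho]=0$. The first relation says that $U+\dot\varphi=F+w_v$, where $F=E[V|X]$. The second one then becomes
\[
Lv(y)=E_y[F].
\]
By~\eqref{eq:conc} and Jensen's inequality, \eqref{eq:jensen} applies to this $F$. Hence $|Lv|\le b(\ell+1)$. Moreover,
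\[
\langle v,Lg\rangle=E[F(X)g(Y)]=E[Vw_g]=\int\tau g\,d\nu,\qquad\mbox{where}\quad\tau g(y)=E_y[Vw_g].
\]
Condition~\eqref{eq:T1} holds with $\gamma=2b$, by~\eqref{eq:a}. If $g\ge0$, then $w_g\ge0$. The elementary inequality $\pm V\le bM+be^{-M}e^{\pm V/b}$, together with \eqref{eq:conc} and~\eqref{eq:b}, yields
\[
|\tau g(y)|\le bM\,Kg(y)+be^{-M}\big(2Kg(y)+|g|_y\big).
\]
Thus~\eqref{eq:T2} also holds with $\gamma=2b$. Lemma~\ref{le:bal} and $v=Kv+Lv$ show that
\begin{equation}\label{eq:v}
\osc v\le C\sqrt d\,\ell.
\end{equation}
Hence $\osc\dot\psi\le\osc h+\osc v\le C\sqrt d\,\ell$, and integration in $t$ proves~(i).
\end{step}

\begin{step}
We return to a general $\psi$ with $\osc(\psi-\psi_t)\le t$. In this step $u,v\in\B$ are arbitrary, and we may assume $0\le u,v\le1$. The derivatives of $a$ with respect to $\psi$ are
\[
Da[u]=-t^{-1}\hat u\,a,\qquad D^2a[u,v]=t^{-2}\big(\hat u\hat v-\Cov(u,v|X)\big)a.
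\]
In view of~\eqref{eq:Gamma}, it follows that $A^{-1}D^2m[u,v]=\zeta/t$, where
\[
L\zeta(y)=Lu(y)\,Lv(y)-\Gamma_y(u,v).
\]
We have $|Lu|,|Lv|\le1$ and $|u|_y,|v|_y\le1$, so $|L\zeta|\le2$. For $g\in\B$,
\[
\langle\zeta,Lg\rangle=\langle L\zeta,g\rangle=E\big[g(Y)\big(\hat u\hat v-\Cov(u,v|X)\big)\big]=E[\hat g\hat u\hat v].
\]
The last expression is symmetric in $g,u,v$. Interchanging $g$ and $v$, we find
\[
\langle\zeta,Lg\rangle=\int v(y)\big(Lg(y)\,Lu(y)-\Gamma_y(g,u)\big)\,\bar\nu(dy).
\]
That is, $\zeta'=\zeta-v\,Lu$ satisfies $\langle\zeta',Lg\rangle=\int\tau g\,d\bar\nu$ with $\tau g(y)=-v(y)\Gamma_y(g,u)$.

As $\Gamma_y$ is positive semidefinite, $|\tau g(y)|\le|g|_y$. If $g\ge0$, then $|\Cov(g,u|X)|\le w_g$ and $|\Cov_y(w_g,w_u)|\le Kg(y)$, so that $|\tau g|\le2Kg$. Lemma~\ref{le:bal} applies with $\gamma=2$ and gives $\osc(K\zeta')\le48\ell$. Since $\zeta=K\zeta'+K(v\,Lu)+L\zeta$, we conclude that $\osc\zeta\le48\ell+6$. This proves~(ii).
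\end{step}

\begin{step}
Let again $\psi=\psi_t$, with $v$ and $\rho$ as in Step~4. For fixed $g\in\B$, consider
\[
\cD_t(g)=\langle g,Lg\rangle=\int\Var(g(Y)|X=x)\,\mu(dx)
\]
as a function of $t$. Differentiating the conditional variance gives $t\,\partial_t\cD_t(g)=E[\rho\hat g^2]$. Both $\rho$ and $\hat g^2-Q_g$ have zero conditional mean given $X$. Hence, by~\eqref{eq:rho},
\[
t\,\partial_t\cD_t(g)=E\big[(V+v(Y))(\hat g^2-Q_g)\big].
\]
Write $f=Lg$. Then $\hat g=f(Y)-z_g$ with $E_y[z_g]=0$, and $\cD_t(g)=\|f\|^2+E[z_g^2]$. Using~\eqref{eq:Gamma} and $E_y[V]=0$, we obtain
\begin{align*}
t\,\partial_t\cD_t(g)-\cD_t(g)={}&\int v(y)\big(f(y)^2-|g|_y^2\big)\,\nu(dy)-\|f\|^2\\
&-2E[f(Y)Vz_g]+E[(V-1)z_g^2-VQ_g].
\end{align*}
We bound the terms by \eqref{eq:H2}, \eqref{eq:a}, \eqref{eq:c} and Cauchy--Schwarz:
\begin{equation}\label{eq:four}
|t\,\partial_t\cD_t(g)-\cD_t(g)|\le(\osc v+1+2\sqrt d)\|f\|^2+\|f\|\big(E[V^2Q_g]+d\,\cD_t(g)\big)^{1/2}.
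\end{equation}

It remains to estimate $E[V^2Q_g]$. By Lemma~\ref{le:basic}\,(i) and~(ii),
\[
Q_g\le e^\ell\Var_\nu(g)\le Ce^{2\lambda}\cD_t(g)\qquad\mbox{on }\X.
\]
Using $r^2\le e^r$ for $r\ge0$ and~\eqref{eq:conc},
\[
E\big[V^2\mathbf 1_{\{|V|>2b\lambda\}}\big]\le b^2e^{-2\lambda}E[e^{2|V|/b}]\le3b^2e^{-2\lambda}.
\]
Splitting at $|V|=2b\lambda$ therefore gives $E[V^2Q_g]\le Cd\lambda^2\c D_t(g)$. We insert this bound and~\eqref{eq:v} into~\eqref{eq:four}. As $\|f\|^2\le\cD_t(g)$, the result is
\begin{equation}\label{eq:approx}
|t\,\partial_t\cD_t(g)-\cD_t(g)|\le C\sqrt d\,\lambda\,\|Lg\|\,\cD_t(g)^{1/2}.
\end{equation}

Now fix $f\in\B_0\setminus\{0\}$ and recall that $G_t=tL^{-1}$. For $g=L^{-1}f$, we have $\cD_t(g)=\|f\|_{G_t}^2/t$ and
\[
\frac{d}{dt}\|f\|_{G_t}^2=\cD_t(g)-t\,\partial_t\cD_t(g),
\]
where $\partial_t$ is taken at fixed $g$. Thus~\eqref{eq:approx} yields
\[
\Big|\frac d{dt}\|f\|_{G_t}\Big|\le C\sqrt d\,\lambda\,t^{-1/2}\|f\|.
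\]
Integrating in $t$ proves~(iii) for $f\in\B_0$, and the general case follows by density. The proof of Theorem~\ref{th:stab} is complete.\qed
\end{step}

\appendix
\section{Background}\label{se:back}

The solution of~\eqref{eq:EOT} exists and has the form stated in the Introduction. Its potentials are unique up to a constant and can be chosen to satisfy the fixed point equation everywhere; see \cite[Appendix~A]{NW}. In both of our settings, that equation shows that $\psi_t$ is bounded on $\Y$.

Let $e^{-W}$ be a log-concave probability density on $\R^d$, let $Z$ have this density, and set $\sigma^2=E|Z|^2$. It is classical that $W(x)\ge c_1|x|-c_2$ for some $c_1,c_2>0$. We use three quantitative facts. Borell's lemma~\cite{Bor} gives
\begin{equation}\label{eq:Borell}
E\big[e^{|Z|/(C\sigma)}\big]\le2.
\end{equation}
By~\cite{KLS,Bob}, locally Lipschitz functions $F$ satisfy the Poincar\'e inequality
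\begin{equation}\label{eq:Poinc}
\Var F(Z)\le C\sigma^2E|\nabla F(Z)|^2.
\end{equation}
Finally, \cite[Theorem~3.1]{FMW} bounds the logarithmic moment generating function of $W(Z)-EW(Z)$ at $r<1$ by $d\,(-r-\log(1-r))$. In particular,
\begin{equation}\label{eq:FMW}
E\big[e^{r(W(Z)-EW(Z))}\big]\le e^{dr^2},\qquad|r|\le1/2.
\end{equation}

\section{Omitted Proofs}\label{se:omit}

\begin{proof}[Proof of Lemma~\ref{le:basic}]
(i) With $u=(\psi-\psi_t)/t$,
\[
a(x,y)=a_t^*(x,y)e^{-u(y)}\Big/\int a_t^*(x,y')e^{-u(y')}\,\nu(dy').
\]
This gives the first claim and $e^{-\omega}\le m\le e^\omega$. The operator inequalities follow from
\[
t\langle g,Ag\rangle_\nu=\int\min_{r\in\R}\int(g(y)-r)^2a(x,y)\,\nu(dy)\,\mu(dx).
\]
For the last claim, it suffices to show $a_t^*\le e^{\ell-2}$ on $\X\times\Y$. In setting~(A), this is clear from $a_t^*(x,y)\nu\{y\}\le1$. In setting~(B), note that $\nabla\varphi$ takes values in the convex hull of $\Y$. Hence $\log a_t^*(\cdot,y)$ is Lipschitz with constant $\diam(\Y)/t$. Fix $x\in\X$ and let $r=(1+\diam(\X)\diam(\Y)/t)^{-1}$. The set $x+r(\X-x)$ has $\mu$-measure at least $r^de^{-\osc_\X U}$, and $a_t^*(\cdot,y)\ge a_t^*(x,y)/e$ on this set. As $a_t^*(\cdot,y)$ has $\mu$-integral one, the bound follows.

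(ii) For bounded $g$, use the notation of Step~1. We have $\Var_{m\nu}(g)=\int Q_g\,d\mu+\Var_\mu(w_g)$ and $|\nabla w_g|^2\le t^{-2}\diam(\Y)^2Q_g$. Now apply~\eqref{eq:Poinc} and $\int Q_g\,d\mu=t\langle g,Ag\rangle_\nu$. The general case follows by density.

(iii) Under $\pi_t$, we have for $y,y'\in\Y$ that
\[
1=\int a_t^*(x,y')\,\mu(dx)=E_y\big[e^{(X\cdot(y'-y)+\psi_t(y)-\psi_t(y'))/t}\big].
\]
By Jensen's inequality, $\psi_t(y)-\psi_t(y')\le\diam(\Y)E_y|X|$. A second application of Jensen's inequality, with $a_t^*\le e^\ell$ and~\eqref{eq:Borell}, gives $E_y|X|\le C\ell(\int|x|^2d\mu)^{1/2}$.

(iv) The function $a$ is bounded on $\X\times\Y$, locally uniformly in $(t,\psi)$. Its derivatives in $(t,\psi)$ grow at most polynomially in $x$, uniformly in $y$. Hence $m$ is smooth, and $Dm=-A$ by direct calculation. Given $F\in\B$ with $m\nu$-mean zero, part~(ii) provides $g\in L^2(\nu)$ with $Lg=F$ a.s., unique up to a constant. As $K$ has a bounded density, $F+Kg$ is a bounded version of $g$ that solves the equation everywhere. Likewise, $Lg=0$ implies that $g=Kg$ is constant. Thus $A$ is an isomorphism, and the implicit function theorem shows that $t\mapsto\psi_t$ is smooth.
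\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:fiber} for general $U$]
Let $U_j$ be the function $\inf_{x'}\{U(x')+j|\cdot-x'|\}$, mollified at scale $j^{-2}$. Then $U_j$ is smooth and convex, and $U_j\to U$ pointwise. For large $j$, we have $U_j(x)\ge c_1|x|-c_2$ with constants $c_1,c_2>0$ independent of $j$. Keeping $a$, $m$, $h$, $w_g$ and $Q_g$ unchanged, define
\[
V_j=U_j-\log\big(a(\cdot,y)/m(y)\big)-h(y).
\]
The proof for smooth $U$ uses only~\eqref{eq:CS} and $\nabla^2V\ge t^{-1}\nabla^2\varphi$. It therefore applies to $V_j$ and the probability density proportional to $e^{-V_j}$. The function $a(\cdot,y)$ is bounded on $\R^d$ in setting~(A). In setting~(B), $\log a(\cdot,y)$ is Lipschitz and $U_j$ eventually exceeds any given multiple of $\operatorname{dist}(\cdot,\X)$ up to a fixed constant. In either case, $V_j(x)\ge c_1'|x|-c_2'$ for large $j$, with constants $c_1',c_2'>0$ independent of $j$. As $\Theta$ is admissible, all integrands in the resulting inequality are bounded by a multiple of $e^{-V_j/3}$. They converge to the corresponding integrands for $V$ on $\{U<\infty\}$, and to zero elsewhere. Dominated convergence completes the proof.
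\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALOW} Z.~Allen-Zhu, Y.~Li, R.~Oliveira and A.~Wigderson. Much faster algorithms for matrix scaling. \emph{Proc.\ FOCS}, 2017.
\bibitem{Bob} S.~G.~Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann.\ Probab.}\ 27, 1999.
\bibitem{BGG} F.~Bolley, I.~Gentil and A.~Guillin. Dimensional improvements of the logarithmic Sobolev, Talagrand and Brascamp--Lieb inequalities. \emph{Ann.\ Probab.}\ 46, 2018.
\bibitem{Bor} C.~Borell. Convex measures on locally convex spaces. \emph{Ark.\ Mat.}\ 12, 1974.
\bibitem{BPX} J.~H.~Bramble, J.~E.~Pasciak and J.~Xu. The analysis of multigrid algorithms with nonnested spaces or noninherited quadratic forms. \emph{Math.\ Comp.}\ 56, 1991.
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J.\ Funct.\ Anal.}\ 22, 1976.
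\bibitem{BCLW} C.~Brauer, C.~Clason, D.~Lorenz and B.~Wirth. A Sinkhorn--Newton method for entropic optimal transport. arXiv:1710.06635.
\bibitem{CKL} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{Proc.\ FOCS}, 2022.
\bibitem{CCGT} A.~Chiarini, G.~Conforti, G.~Greco and L.~Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235.
\bibitem{CDV} L.~Chizat, A.~Delalande and T.~Va\v{s}kevi\v{c}ius. Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings. arXiv:2407.01202.
\bibitem{CMTV} M.~B.~Cohen, A.~M\k{a}dry, D.~Tsipras and A.~Vladu. Matrix scaling and balancing via box constrained Newton's method and interior point methods. \emph{Proc.\ FOCS}, 2017.
\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J.\ Funct.\ Anal.}\ 214, 2004.
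\bibitem{Cut} M.~Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. \emph{Proc.\ NIPS}, 2013.
\bibitem{Del} A.~Delalande. Nearly tight convergence bounds for semi-discrete entropic optimal transport. \emph{Proc.\ AISTATS}, 2022.
\bibitem{DH} P.~Deuflhard and G.~Heindl. Affine invariant convergence theorems for Newton's method and extensions to related methods. \emph{SIAM J.\ Numer.\ Anal.}\ 16, 1979.
\bibitem{FMW} M.~Fradelizi, M.~Madiman and L.~Wang. Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}, Birkh\"auser, 2016.
\bibitem{GN} P.~Ghosal and M.~Nutz. On the convergence rate of Sinkhorn's algorithm. arXiv:2212.06000.
\bibitem{Hac} W.~Hackbusch. \emph{Multi-Grid Methods and Applications}. Springer, 1985.
\bibitem{HZ} B.-X.~Han and Z.-N.~Zhu. The coupled Bochner method in optimal transport. arXiv:2611.40681.
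\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput.\ Geom.}\ 13, 1995.
\bibitem{KMT} J.~Kitagawa, Q.~M\'erigot and B.~Thibert. Convergence of a Newton algorithm for semi-discrete optimal transport. \emph{J.\ Eur.\ Math.\ Soc.}\ 21, 2019.
\bibitem{KY} J.~J.~Kosowsky and A.~L.~Yuille. The invisible hand algorithm: solving the assignment problem with statistical physics. \emph{Neural Networks} 7, 1994.
\bibitem{LM} C.~Letrouit and T.~Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659.
\bibitem{LP} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.}\ 30, 2009.
\bibitem{NW} M.~Nutz and J.~Wiesel. Stability of Schr\"odinger potentials and convergence of Sinkhorn's algorithm. \emph{Ann.\ Probab.}\ 51, 2023. arXiv:2201.10059.
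\bibitem{OAI} OpenAI. Sharp one-third stability of Brenier maps. Preprint, 2026.
\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B.~Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.
\bibitem{PS} R.~Peng and D.~A.~Spielman. An efficient parallel solver for SDD linear systems. \emph{Proc.\ STOC}, 2014.
\bibitem{Ruan} Y.~Ruan. Sharp potential and Brenier map $W_2$-stability for log-concave sources. arXiv:2610.39272.
\bibitem{Sch} B.~Schmitzer. Stabilized sparse scaling algorithms for entropy regularized transport problems. \emph{SIAM J.\ Sci.\ Comput.}\ 41, 2019.
\end{thebibliography}

\end{document}
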